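\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{ad}{Addendum}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title{Semi-concave envelopes and the Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a semi-concave initial condition and a possibly non-convex Hamiltonian,
P.~Bernard proved that the viscosity solution and the variational solution of
the Hamilton-Jacobi equation remain semi-concave for some time, and that the
first lies below the second. We give a short proof of this theorem. It does not
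rely on the convergence of iterated variational solutions: we show that the
viscosity solution is equal to its own semi-concave envelope.
\end{abstract}

\section{Introduction}

This note is about weak solutions $u(t,x)$, $x\in\R^d$, of the equation
\begin{equation}\tag{HJ}\label{HJ}
\partial_t u+H(t,x,\partial_x u)=0,
\end{equation}
whose characteristics are the trajectories of
\begin{equation}\tag{HS}\label{HS}
\dot q=\partial_pH(t,q,p),\qquad \dot p=-\partial_xH(t,q,p).
\end{equation}
The Hamiltonian need not be convex in $p$. Our standing assumption is:

\begin{hyp}\label{hyp}
$H$ is of class $C^2$ on $\R\times\R^d\times\R^d$ and, for some constant $A$,
$$
|H|\leq A(1+|p|)^2,\qquad |dH|\leq A(1+|p|),\qquad |d^2H|\leq A .
$$
\end{hyp}

Let $F_0$ be an equi-Lipschitz family of $C^2$ functions on $\R^d$ which all
satisfy $|d^2f_0|\leq B$, and whose infimum $u_0$ is finite. Then $u_0$ is
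Lipschitz and $B$-semi-concave. The elements of $F_0$ generate a family $F$ of
$C^2$ solutions of (\ref{HJ}), defined up to a common time $T(B)>0$. The function
$u_0$ itself generates a viscosity solution $v(t,x)=V_0^tu_0(x)$ and a variational
solution $g(t,x)=G_0^tu_0(x)$. These objects are described in Section
\ref{secCauchy}. Our purpose is to give a short proof of the main theorem of
Bernard's paper \cite{B}:

\begin{thm}\label{thm1}
For every $T\in\,]0,T(B)[$, both $v$ and $g$ are semi-concave on
$[0,T[\times\R^d$. Moreover, on $[0,T(B)[\times\R^d$,
$$
v\leq g\leq m:=\inf_{f\in F}f .
$$
\end{thm}

The cases of equality given in \cite{B} can be obtained with the same tools. Let
$\partial_xF(t,x)$ be the set of limits of $\partial_xf^n(t,x)$ along sequences
$f^n\in F$ such that $f^n(t,x)\to m(t,x)$. When $F$ is closed in $C^1_{loc}$, it
consists of the spatial differentials of those $f\in F$ which are minimal at
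$(t,x)$.

\begin{ad}\label{ad}
We have $g=m$ if all the sets $\partial_xF(0,x)$ are convex, and $v=g=m$ if all
the sets $\partial_xF(t,x)$, $0\leq t<T(B)$, are convex.
\end{ad}

The inequalities in Theorem \ref{thm1} and the semi-concavity of $g$ all follow
from the fact that $g$ is a minimum of classical solutions. This observation is
due to Bernard \cite{ENS,B}, see also \cite{R2}. We keep it (Proposition
\ref{step}), together with his construction of touching functions (Lemma
\ref{cap}), and prove both in full.

The difficult point is the semi-concavity of $v$, whose values, unlike those of
$g$, need not be carried by characteristics issued from $u_0$. The only proof we
know of the full statement is that of \cite{B}. There, the operators $G_s^t$ are
iterated along a grid of times, and an induction shows that the iterates are
semi-concave uniformly in the mesh. The conclusion then comes from the theorem of
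Wei \cite{Wei}, extended to the present Hamiltonians by Roos \cite{R1}, that the
iterates converge to $v$. That theorem requires in turn equicontinuity estimates
for the iterates, the extraction of a limit, and the identification of this limit
as the viscosity solution.

We do not approximate $v$. We consider instead the smallest function $w\geq v$
which has the regularity we want to prove. Restarting the variational solution
from $w$, at any time, produces a competitor, so $w$ lies below the restarted
solution. This makes $w$ a sub-solution, and $w=v$ follows from the usual
comparison principle, the one on which the uniqueness of $v$ already rests.

The idea of proving convexity by comparing a solution with its envelope is due to
Alvarez, Lasry and Lions \cite{ALL}. It was applied to semi-convexity in the space
variable, with a time-dependent constant, by Gassiat and Gess \cite{GG} and by Lin
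and Liu \cite{LL}. In these works the viscosity inequality for the envelope is
derived from its expression by convex combinations and from a structure condition
on the equation. Here the envelope is taken in space and time together, and only
its minimality is used, as in Perron's method \cite{Ishii}. Lemma \ref{sub} is the
familiar consistency argument for monotone schemes \cite{BS}, and a gluing similar
to Lemma \ref{glue} is applied to the iterates in \cite{B}.

Section \ref{secCauchy} states what we use about the three notions of solution.
Section \ref{secsc} contains two elementary lemmas on semi-concave functions.
Theorem \ref{thm1} is proved in Section \ref{secproof}, and the Addendum, which
plays no role in that proof, in Section \ref{secad}.

\section{The Cauchy problem}\label{secCauchy}

The setting is that of \cite{B}. We write $u_t$ for $u(t,\cdot)$, and
$$
\Act_s^t(q,p)=\int_s^t \big(p\cdot\dot q-H(\tau,q,p)\big)\,d\tau
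$$
for the action of a trajectory of (\ref{HS}). Second derivatives are measured in
the operator norm.

\subsection{Classical solutions}\label{classical}

The method of characteristics, see \cite{CaSi,LO}, provides a semi-group $Q^t$,
$t\geq0$, of maps of $[0,\infty]$ with the following properties. The quantity
$Q^t(r)$ is non-decreasing in $t$ and $r$, and $T(r):=\sup\{t: Q^t(r)<\infty\}$ is
positive for finite $r$. Each Lipschitz $C^2$ function $f_s$ with $|d^2f_s|\leq r$
is the value at time $s$ of a unique $C^2$ solution $f$ of (\ref{HJ}) on
$]s-T(r),s+T(r)[\times\R^d$. For $t\geq s$ in this interval,
\begin{equation}\label{est}
|d^2f_t|\leq Q^{t-s}(r),\qquad 1+\Lip(f_t)\leq(1+\Lip(f_s))e^{A(t-s)} .
\end{equation}
We call these solutions \emph{classical}. Any such semi-group may be used to define
the time $T(B)$ of Theorem \ref{thm1}. Since
$$
\partial_tf=-H,\qquad
\partial_t\partial_xf=-\partial_xH-\partial_x^2f\,\partial_pH,\qquad
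\partial_t^2f=-\partial_tH-\partial_pH\cdot\partial_t\partial_xf,
$$
the full derivatives $df$ and $d^2f$ are bounded in terms of $A$ and of the right
hand sides in (\ref{est}). Finally, if a trajectory of (\ref{HS}) satisfies
$p(s)=df_s(q(s))$, then
\begin{equation}\label{char}
f(t,q(t))=f(s,q(s))+\Act_s^t(q,p).
\end{equation}
This holds for any two times $s,t$ at which $f$ is defined.

\subsection{Variational solutions}

We fix an arbitrary variational resolution $G_s^t$, $s\leq t$, in the sense of
\cite{B}; see \cite{R1,R2} for the existence. These operators act on Lipschitz
functions, and we use the following of their defining properties:
\begin{enumerate}
\item[(a)] If $u\leq u'$, then $G_s^tu\leq G_s^tu'$.
\item[(b)] If $f$ is a classical solution, then $G_s^tf_s=f_t$.
\item[(c)] $1+\Lip(G_s^tu)\leq(1+\Lip(u))e^{A(t-s)}$.
\item[(d)] Given $u$, $s\leq t$ and $x$, some trajectory of (\ref{HS}) satisfies
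$$
q(t)=x,\qquad p(s)\in Du(q(s)),\qquad G_s^tu(x)=u(q(s))+\Act_s^t(q,p),
$$
where $Du$ is the Clarke differential. In particular $G_s^su=u$.
\end{enumerate}

\subsection{Viscosity solutions}

The viscosity operators $V_s^t$ also act on Lipschitz functions and satisfy (a)
and (b). In addition $V_s^t\circ V_0^s=V_0^t$ for $0\leq s\leq t$. The function $v$
is a viscosity solution of (\ref{HJ}), Lipschitz on each strip $[0,T[\times\R^d$.

A function $w$ on such a strip is a \emph{sub-solution} if
$\partial_t\phi+H(t,x,\partial_x\phi)\leq0$ at each point $(t,x)$, $t>0$, where a
$C^1$ function $\phi$ touches $w$ from above. We need the standard

\medskip\noindent
\textbf{Comparison principle.} \emph{A Lipschitz sub-solution $w$ on
$[0,T[\times\R^d$ such that $w_0\leq u_0$ satisfies $w\leq v$.}

\medskip\noindent
Only bounded values of $p$ are involved here, so $H$ can be cut off to a globally
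Lipschitz function, and the statement is a case of the classical theorem on finite
speed of propagation, see for example \cite{BCh}. It is also treated under
Hypothesis \ref{hyp} in the appendix on viscosity solutions of \cite{R1}.

\section{Semi-concave functions}\label{secsc}

A function $u$ on a convex set $\Omega\subset\R^n$ is \emph{$K$-semi-concave} if
$u-K|\cdot|^2/2$ is concave. A finite-valued infimum of $L$-Lipschitz,
$K$-semi-concave functions has these same two properties. Let $u$ be such a
function and let $y$ be an interior point. Then $Du(y)$ is the set of
differentials at $y$ of the $C^1$ functions which touch $u$ from above at $y$, see
\cite[Chapter 3]{CaSi}. Each $p\in Du(y)$ satisfies $|p|\leq L$ and
\begin{equation}\label{sc}
u(x)\leq u(y)+p\cdot(x-y)+K|x-y|^2/2\qquad\text{for all }x\in\Omega .
\end{equation}

\begin{lem}\label{cap}
For $u$, $y$ and $p$ as above, there is a $6L$-Lipschitz $C^2$ function $\phi$ on
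$\R^n$ such that $|d^2\phi|\leq K$, $\phi\geq u$ on $\Omega$, $\phi(y)=u(y)$ and
$d\phi(y)=p$.
\end{lem}

\begin{proof}
Choose a $C^1$ function $\theta:[0,\infty[\to[0,5L]$ with $0\leq\theta'\leq1$ and
$\theta(r)=r$ on $[0,4L]$. Put $\varphi(r)=\int_0^r\theta(K\rho)\,d\rho$ and
$$
\phi(x)=u(y)+p\cdot(x-y)+\varphi(|x-y|).
$$
This function is $6L$-Lipschitz, and polynomial near $y$. At distance $r>0$ from
$y$, the eigenvalues of its Hessian are among $\varphi''(r)$ and $\varphi'(r)/r$,
which belong to $[0,K]$. We have $\varphi(r)=Kr^2/2$ as long as $Kr\leq4L$, and by
convexity $\varphi(r)\geq2Lr$ afterwards. So $\phi\geq u$ follows from (\ref{sc})
in the first range, and from the Lipschitz bound in the second.
\end{proof}

\begin{lem}\label{glue}
Let $w$ and $\gamma$ be $D$-Lipschitz and $D$-semi-concave, on $[0,T[\times\R^d$ and
on $[s,T[\times\R^d$ respectively, with $\gamma_s=w_s$. Let $\tilde w$ be equal to
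$w$ for $t\leq s$ and to $\min(w,\gamma)$ for $t\geq s$. Then $\tilde w$ is
$D$-Lipschitz and $D$-semi-concave.
\end{lem}

\begin{proof}
Both properties hold on $\{t\leq s\}$ and on $\{t\geq s\}$, so we only have to look
at segments which cross $\{t=s\}$. The Lipschitz bound is obtained by cutting the
segment at the crossing point. The function $\tilde w-D|\cdot|^2/2$ is concave on
each of the two pieces, and the concave function $w-D|\cdot|^2/2$ touches it from
above at the crossing point. Its slope therefore cannot jump upwards there.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secproof}

Fix $T\in\,]0,T(B)[$, and set $B_t=Q^t(B)$ and $L_t=(1+\Lip(u_0))e^{At}-1$. Let
$s\in[0,T[$, and let $f$ be a classical solution such that
\begin{equation}\label{data}
\Lip(f_s)\leq6L_s,\qquad |d^2f_s|\leq B_s .
\end{equation}
Since $Q^{t-s}(B_s)=B_t$, Section \ref{classical} shows that $f$ is defined on
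$[s,T[\times\R^d$, where it satisfies
\begin{equation}\label{bounds}
|d^2f_t|\leq B_t,\qquad |df|\leq D,\qquad |d^2f|\leq D,
\end{equation}
with a constant $D$ independent of $s$ and $f$. We fix this constant.

\begin{defn}
Let $\Sl_t$ be the set of $L_t$-Lipschitz, $B_t$-semi-concave functions on $\R^d$.
A function $w$ on $[s,T[\times\R^d$ is \emph{admissible} if it is $D$-Lipschitz and
$D$-semi-concave, and if $w_t\in\Sl_t$ for every $t\in[s,T[$.
\end{defn}

\begin{prop}\label{step}
If $s\in[0,T[$ and $u\in\Sl_s$, then $\gamma(t,x):=G_s^tu(x)$ is admissible on
$[s,T[\times\R^d$, and $V_s^tu\leq G_s^tu$ for $t\in[s,T[$.
\end{prop}

\begin{proof}
Consider the classical solutions $f$ which satisfy (\ref{data}) and $f_s\geq u$. By
(a) and (b), each $f_t$ lies above both $G_s^tu$ and $V_s^tu$. Given $(t,x)$, take
the trajectory $(q,p)$ provided by (d). By Lemma \ref{cap}, one of our solutions
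satisfies $f_s(q(s))=u(q(s))$ and $df_s(q(s))=p(s)$, and then (\ref{char}) gives
$$
f(t,x)=u(q(s))+\Act_s^t(q,p)=\gamma(t,x).
$$
Hence $\gamma$ is the minimum of these solutions. In particular
$\gamma_t\geq V_s^tu$, and $\gamma$ is admissible by (\ref{bounds}) and (c).
\end{proof}

\begin{lem}\label{sub}
Let $w$ be Lipschitz and semi-concave on $[0,T[\times\R^d$. If $w_t\leq G_s^tw_s$
whenever $0\leq s\leq t<T$, then $w$ is a sub-solution.
\end{lem}

\begin{proof}
Let $\phi$ touch $w$ from above at $(t,x)$, with $t>0$. By Lemma \ref{cap} in
$\R^{1+d}$ we can assume, without changing $d\phi(t,x)$, that $\phi$ is $C^2$ with
bounded first and second derivatives, and that $\phi\geq w$ on the whole strip. For
$s<t$ close to $t$, the classical solution $f$ with $f_s=\phi_s$ is defined up to
time $t$, and $\partial_t^2f$ is bounded independently of $s$. By (a), (b) and
Taylor's formula,
\begin{align*}
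\phi(t,x)=w(t,x)&\leq G_s^tw_s(x)\leq G_s^t\phi_s(x)=f(t,x)\\
&=\phi(s,x)-(t-s)H(s,x,\partial_x\phi(s,x))+O((t-s)^2).
\end{align*}
We subtract $\phi(s,x)$, divide by $t-s$, and let $s$ tend to $t$.
\end{proof}

\begin{proof}[Proof of the theorem]
Since $u_0\in\Sl_0$, Proposition \ref{step} says that $g$ is admissible on
$[0,T[\times\R^d$ and that $v\leq g$. The inequality $g\leq f$, for $f\in F$,
follows from (a) and (b). It remains to show that $v$ is admissible.

Let $w$ be the infimum of all the admissible functions on $[0,T[\times\R^d$ which
lie above $v$. Then $v\leq w\leq g$, so $w$ is finite, hence admissible, and
$w_0=u_0$. Fix $s\in[0,T[$ and put $\gamma_t=G_s^tw_s$. By Proposition \ref{step},
$\gamma$ is admissible on $[s,T[\times\R^d$, and
$$
\gamma_t\geq V_s^tw_s\geq V_s^tv_s=v_t .
$$
The function $\tilde w$ of Lemma \ref{glue} is thus admissible and lies above $v$.
The definition of $w$ gives $w\leq\tilde w$, whence
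$$
w_t\leq G_s^tw_s\qquad\text{for }0\leq s\leq t<T .
$$
By Lemma \ref{sub}, $w$ is a sub-solution, and the comparison principle yields
$w\leq v$. So $v=w$ is admissible. As $T<T(B)$ was arbitrary, the proof is complete.
\end{proof}

The proof also shows that $v_t$ and $g_t$ are $Q^t(B)$-semi-concave for every
$t<T(B)$.

\section{The cases of equality}\label{secad}

We prove Addendum \ref{ad}. Fix $T<T(B)$. On $[0,T[\times\R^d$, the first and second
derivatives of the elements of $F$ are uniformly bounded. Hence $m$ is Lipschitz and
semi-concave there, and the sets $\partial_xF(s,y)$ are compact. Let $s\in[0,T[$ be a
time at which all these sets are convex.

We first check that $Dm_s(y)\subset\partial_xF(s,y)$. Let $p\in Dm_s(y)$, let $e$ be
a unit vector, and put $y_n=y-e/n$. Choose $f^n\in F$ with
$f^n_s(y_n)\leq m_s(y_n)+n^{-2}$. Then $f^n_s(y)\to m_s(y)$, and Taylor's formula
together with (\ref{sc}) gives
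$$
m_s(y)-df^n_s(y)\cdot e/n\leq f^n_s(y_n)+O(n^{-2})\leq m_s(y)-p\cdot e/n+O(n^{-2}).
$$
A limit point $p'$ of $df_s^n(y)$ therefore belongs to $\partial_xF(s,y)$ and
satisfies $p\cdot e\leq p'\cdot e$. No hyperplane strictly separates $p$ from the
compact convex set $\partial_xF(s,y)$, so $p$ belongs to it.

Now let $t\in[s,T[$ and $x\in\R^d$, and take the trajectory $(q,p)$ provided by (d)
for the function $m_s$. By the previous paragraph, there is a sequence $f^n\in F$
with $f^n_s(q(s))\to m_s(q(s))$ and $df^n_s(q(s))\to p(s)$. The trajectories
$(q_n,p_n)$ which start from $(q(s),df^n_s(q(s)))$ at time $s$ converge to $(q,p)$
uniformly on $[s,t]$. By (\ref{char}),
$$
m_t(q_n(t))\leq f^n_t(q_n(t))=f^n_s(q(s))+\Act_s^t(q_n,p_n)\longrightarrow G_s^tm_s(x),
$$
so that $m_t\leq G_s^tm_s$. For $s=0$ this reads $m\leq g$. If it holds for every
$s$, then Lemma \ref{sub} and the comparison principle give $m\leq v$. In both cases,
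Theorem \ref{thm1} supplies the opposite inequalities. \qed

\end{document}
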